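\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\FIXP}{\ensuremath{\mathsf{FIXP}}}
\newcommand{\FIXPA}{\ensuremath{\mathsf{FIXP}_a}}
\newcommand{\FIXPL}{\ensuremath{\mathsf{FIXP}_{\lim}}}
\newcommand{\PPAD}{\ensuremath{\mathsf{PPAD}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\cl}[1]{[\![#1]\!]}

\title{The complexity of computing an exact sequential or perfect equilibrium\\
for an $n$-player extensive form game of perfect recall}
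\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For extensive form games of perfect recall with three or more players,
sequential, perfect and proper equilibria are known to be \FIXPA-complete to
\emph{approximate}. We consider the problem of computing them \emph{exactly}.

We show that computing an exact sequential equilibrium, beliefs included, is
\FIXP-complete. This remains so if the equilibrium must have the same support
as, and lie doubly exponentially close to, an extensive form proper
equilibrium, or one that is both quasi-proper and normal form proper. In the
second case its strategies are undominated. The proof rests on a general
rounding theorem: within \FIXP, one can compute a point that a given
polynomial-size algebraic test cannot distinguish from a limit of fixed points.

We also show that computing an exact perfect, quasi-perfect or proper
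equilibrium is complete for the class \FIXPL\ of limits of fixed points, already
for 3-player normal form games. These problems are therefore all equivalent,
and they lie in \FIXP\ if and only if \FIXP\ is closed under limits. We do not
decide whether it is.
\end{abstract}

\section{Introduction}

An \emph{extensive form game of perfect recall} (EFGPR) describes an
interaction that unfolds over time among players who never forget what they
have seen or done. A Nash equilibrium of such a game may prescribe unreasonable
play in parts of the game tree that it does not reach. The standard remedies
are the \emph{sequential equilibrium} (SE) of Kreps and Wilson \cite{KW}, the
\emph{perfect equilibrium} (PE) of Selten \cite{Sel}, the \emph{quasi-perfect
equilibrium} (QPE) of van Damme \cite{vD}, and the variants of Myerson's
\emph{proper equilibrium} \cite{Mye}. Each is defined by letting the players
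make mistakes and passing to a limit in which the mistakes vanish.

With three or more players, all equilibria may be irrational. Etessami and
Yannakakis \cite{EY} introduced the class \FIXP\ of exact algebraic Brouwer
fixed point problems, along with its approximation version \FIXPA, and proved
that exact Nash equilibrium is \FIXP-complete for 3-player normal form games
(NFGs). For the refinements, the limit in the definition has stood in the way of
a similar result. A fixed point computation can handle any one positive mistake
probability, but setting that probability to zero creates unrefined fixed
points. This paper is about that limit.

\medskip
\noindent{\bf Related work.}
Our starting point is the theorem of Etessami \cite{Ete} that approximating an
SE, a PE or a QPE of an $n$-player EFGPR is \FIXPA-complete. It extends a result
for PEs of NFGs by Etessami, Hansen, Miltersen and S{\o}rensen \cite{EHMS}.
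Hansen and Lund obtained the same bound for proper equilibria of NFGs
\cite{HL18} and quasi-proper equilibria of EFGPRs \cite{HL21}. Most recently,
Zhang, Anagnostides, Fragkia, Balcan and Sandholm \cite{Zh} obtained it for
normal form proper equilibria of EFGPRs.

All of these are approximation results. Etessami points out that his theorem
does not place exact SE, PE or QPE in \FIXP, and \FIXP-membership is listed as
an open problem in \cite{Ete,EHMS,HL21}. The convex optimization technique of
Filos-Ratsikas, Hansen, H{\o}gh and Hollender \cite{FHHH} places
$\epsilon$-proper equilibria in \FIXP, but not their limits. To our knowledge,
exact membership for $n$-player EFGPRs was available only for Nash and
subgame-perfect equilibrium, through \cite{DFP} (see the discussion in
\cite{Ete}). Two-player games are different: they have rational solutions, and
exact SEs and QPEs can be found in \PPAD\ \cite{MS}.

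\medskip
\noindent{\bf Our results.}
The number $n$ of players is part of the input, and all hardness results hold
for $n=3$.
\begin{enumerate}
\item Computing an exact SE of an EFGPR, including its belief system, is
\FIXP-complete (Theorem~\ref{thm:se}, Part 1). This answers the question of
\cite{Ete} for SE.

\item Given also $N$ in unary, we may require the exact SE to be
$2^{-2^N}$-close to, and have the same support as, an extensive form proper
equilibrium (hence a PE). Alternatively, we may require this for an equilibrium
that is both quasi-proper (hence a QPE) and normal form proper; the SE is then
in undominated strategies (Theorem~\ref{thm:se}, Parts 2 and 3). Approximating
these exact solutions gives back the \FIXPA\ bounds of
\cite{Ete,EHMS,HL18,HL21,Zh}.

\item Computing an exact PE, QPE, or proper equilibrium of any of the above
kinds is complete for \FIXPL, the class of problems solved by a limit as
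$t\to0^+$ of fixed points of a circuit with parameter $t$
(Theorem~\ref{thm:pe}). So the remaining open questions of
\cite{Ete,EHMS,HL21} about \FIXP-membership are all equivalent to the single
question whether $\FIXPL=\FIXP$, which we leave open.

\item A problem in \FIXPL\ whose solutions can be verified by a polynomial-size
algebraic computation with sign tests is in \FIXP\
(Theorem~\ref{thm:round} and Corollary~\ref{cor:verify}).
\end{enumerate}

\noindent{\bf Outline of proof ideas.}
As in \cite{EHMS,Ete}, we use repeated squaring to make $t$ so small that every
fixed point $x$ is extremely close to a limit point $x^*$. The new step, in
Section~\ref{sec:round}, is to repair $x$. We first perturb the circuit so that
it has only finitely many limit points. Then every test polynomial either
vanishes at $x^*$ or is bounded away from zero there, and a continuous circuit
can read off from $x$ which case holds. Let $f$ be the sum of squares of the
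test polynomials that vanish. A second fixed point computation finds a
stationary point of $f$ on a tiny cube around $x$. An argument in the style of
Milnor \cite[\S3]{Mil} shows that every such point is an exact zero of $f$,
although $f$ need not be convex.

Section~\ref{sec:circuits} supplies division-free circuits whose limit points
are refined equilibria. Its ingredients are adapted from \cite{Ete,FHHH,Zh}.
Section~\ref{sec:se} designs a test that certifies sequential equilibrium, using
the description of consistent beliefs by binomial equations that goes back to
\cite{KW,KR} (see also \cite{GEN}). Section~\ref{sec:pe} proves hardness for
\FIXPL. It uses gate gadgets and generalized matching pennies in the manner of
\cite{DGP,EY}, arranged so that the gates make no error at all in an
$\epsilon$-PE, with the probability of one mistake serving as $t$.

\section{Definitions and Background}\label{sec:def}

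Throughout, $\|\cdot\|$ is the $\ell_\infty$ norm. We write
$\cl{z}=\min(1,\max(0,z))$ and $\clip(z)=\min(1,\max(-1,z))$, applied
coordinatewise to vectors.

\medskip
\noindent{\bf Extensive Form Games.}
An EFGPR $\G$ is given by its finite tree, its information sets, rational
payoffs $r_i(z)$ at the leaves $z$, and positive rational chance probabilities.
Let $\A_I$ be the set of actions at information set $I$. We take these sets to
be disjoint and let $\A$ be their union. A \emph{behavior profile}
$b=(b_a)_{a\in\A}$ gives a probability distribution on each $\A_I$. It is
\emph{fully mixed} if all $b_a>0$.

For a node $u$, let $\gamma_u>0$ be the product of the chance probabilities on
the path to $u$, and let $e_u\in\{0,1\}^{\A}$ indicate the actions on that path.
The probability of reaching $u$ is
\[
\Prob_b(u)=\gamma_u\prod_{a\in\A}b_a^{e_u(a)} .
\]
Put $\Prob_b(I)=\sum_{u\in I}\Prob_b(u)$ and
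$U_i(b)=\sum_z\Prob_b(z)r_i(z)$. Two strategies of a player are
\emph{realization equivalent} if they induce the same node probabilities against
all strategies of the others. Choosing an action independently at each
information set turns $b$ into a realization equivalent mixed profile
$\sigma[b]$ of the normal form of $\G$. An NFG is regarded as an EFGPR in which
each player has one information set.

\medskip
\noindent{\bf Equilibrium.}
Let $b$ be fully mixed, let $I$ belong to player $i$, and let $a\in\A_I$. Write
$U_i(b\mid a)$ for $i$'s payoff when $b$ is changed only by playing $a$ at $I$.
Write $K^a(b)$ for $i$'s largest expected payoff conditional on reaching $I$,
when she plays $a$ and may also change her later choices. The profile $b$ is an
\emph{$\epsilon$-PE} if, for all $i$, $I$ and $a,a'\in\A_I$,
\[
U_i(b\mid a)<U_i(b\mid a')\ \Longrightarrow\ b_a\le\epsilon .
\]
It is an \emph{$\epsilon$-proper equilibrium} ($\epsilon$-PropE) if the
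conclusion can be strengthened to $b_a\le\epsilon b_{a'}$. Using
$K^a(b)<K^{a'}(b)$ as the hypothesis instead defines an \emph{$\epsilon$-QPE} and
an \emph{$\epsilon$-quasi-proper equilibrium} ($\epsilon$-QPropE). A PE, PropE,
QPE or QPropE is a limit of a sequence of the corresponding profiles with
$\epsilon\to0$.

A profile $b$ is \emph{normal form perfect} (NF-PE) if $\sigma[b]$ is a PE of
the normal form. It is \emph{normal form proper} (NF-PropE) if it is realization
equivalent to a proper equilibrium of the normal form. Every PropE is a PE,
every QPropE is a QPE, and every QPE is an NF-PE \cite{vD}.

An \emph{assessment} $(b,\mu)$ consists of a behavior profile and a probability
distribution $(\mu_u)_{u\in I}$ on each information set. A fully mixed $b$
generates the beliefs $\mu^b_u=\Prob_b(u)/\Prob_b(I)$. An assessment is
\emph{consistent} if it is a limit of assessments $(b^k,\mu^{b^k})$ with $b^k$
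fully mixed. It is an \emph{SE} if, in addition, each player's strategy maximizes
her expected payoff starting from each of her information sets, under the
beliefs $\mu$. For $a\in\A_I$, let $V_a(b,\mu)$ be the expected payoff to the
owner of $I$ when a node of $I$ is drawn from $\mu$, action $a$ is played, and
$b$ is followed afterwards. This is an explicit polynomial of polynomial size.

\begin{proposition}\label{prop:se}
Let $\G$ be an EFGPR.
\begin{enumerate}
\item {\rm(\cite{KW,vD})} Let $\epsilon_k\to0$, and let the profiles $b^k$ be all
$\epsilon_k$-PEs or all $\epsilon_k$-QPEs. If
$(b^k,\mu^{b^k})\to(b^*,\mu^*)$, then $(b^*,\mu^*)$ is an SE.
\item {\rm(\cite{HJS})} A consistent assessment $(b,\mu)$ is an SE if and only if
$V_a(b,\mu)\ge V_{a'}(b,\mu)$ for all $I$ and all $a,a'\in\A_I$ with $b_a>0$.
\end{enumerate}
\end{proposition}

\subsection*{The complexity classes \FIXP\ and \FIXPL}

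A \emph{circuit} has rational constants and gates $+,-,*,\max,\min$. A
\emph{decoding} is a map $y\mapsto(\alpha_jy_{\phi(j)}+\beta_j)_j$ with rational
$\alpha_j,\beta_j$. A real-valued search problem is in \FIXP\ if from an
instance one can compute, in polynomial time, a circuit mapping a nonempty
rational polytope into itself and a decoding that takes every fixed point to a
solution. (Allowing division gives the same class \cite{EY}.) A
\emph{reduction} computes an instance of the target problem and a decoding that
takes each of its solutions to a solution of the original instance. Computing a
Nash equilibrium of a 3-player NFG is \FIXP-complete \cite{EY}. The class
\FIXPA\ consists of the discrete problems that reduce to approximating a
solution of a \FIXP\ problem within a given distance.

A \emph{parametrized map} is a circuit $F:\R^m\times\R\to[0,1]^m$ in which each
output is produced by a final application of $\cl{\cdot}$. Its set of
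\emph{limit points} is
\[
\Lim(F)=\{x^*\mid \text{there are } t_k\to0^+ \text{ and } x^k\to x^*
\text{ with } F(x^k,t_k)=x^k\}.
\]
This set is nonempty, by Brouwer's theorem and compactness. It can be much
smaller than the set of fixed points of $F(\cdot,0)$. A problem is in \FIXPL\ if
from an instance one can compute, in polynomial time, a parametrized map and a
decoding that takes every limit point to a solution.

A \emph{test circuit} $T$ has inputs $y\in\R^m$, rational constants, and gates
$+,-,*,\sgn$, where $\sgn$ takes values in $\{-1,0,1\}$. The \emph{signature}
$\sig_T(y)$ lists the outputs of its $\sgn$ gates in topological order. Let
$P_j(y,s)$ be the polynomial computed at the input of the $j$th such gate when
the outputs of the earlier ones are replaced by variables
$s_1,\dots,s_{j-1}$. By induction on $j$,
\begin{equation}\label{eq:sig}
\sig_T(y)=s\quad\Longleftrightarrow\quad \sgn P_j(y,s)=s_j\ \text{ for all } j.
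\end{equation}
Test circuits can simulate Boolean circuits by arithmetic on $0$ and $1$.

\subsection*{Real algebraic geometry}

We use the following standard facts about semialgebraic sets
\cite[\S\S2.8, 8.1, 9.3]{BCR}.
\begin{itemize}
\item \emph{Fibres.} Let $\varphi:X\to Y$ be continuous and semialgebraic. If all
fibres are finite, then $\dim X\le\dim Y$. If all fibres are infinite, then
$\dim X\ge\dim Y+1$.
\item \emph{Frontier.} If $X\ne\emptyset$, then
$\dim(\overline X\setminus X)<\dim X$.
\item \emph{Curve selection.} If $x\in\overline X$, there is a real analytic curve
$\zeta$ with $\zeta(0)=x$ and $\zeta(u)\in X$ for all small $u>0$.
\end{itemize}
In first-order formulas over $\R$, polynomials are written as sums of products
of variables and binary integers.

\begin{proposition}[{\cite[Theorem 14.16]{BPR}}]\label{prop:qe}
For every $k$ there is an integer $c$ such that the following holds for each
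prenex formula of length at most $\ell$, $\ell\ge2$, with at most $k$ quantifier
blocks.
\begin{enumerate}
\item It is equivalent to a quantifier-free formula whose polynomials have
integer coefficients, with degrees and coefficient bit lengths less than
$2^{\ell^c}$.
\item If it has one free variable and holds for all sufficiently small positive
values, then it holds throughout $(0,2^{-2^{\ell^c}}]$.
\end{enumerate}
\end{proposition}

Part 2 follows from Part 1, after enlarging $c$, because a nonzero root of an
integer polynomial with coefficients bounded by $H$ has absolute value greater
than $1/(1+H)$.

We call a property \emph{short} if a formula for it, with a number of quantifier
blocks bounded by an absolute constant, can be written in polynomial time.
Evaluating a circuit or a test circuit takes one block, with one variable per
gate. We call $2^{-2^M}$ a \emph{tiny constant} if $M$ is computed in unary in
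polynomial time. A tiny constant and its reciprocal are each computed by $M$
squarings, so both may be used in circuits and in short properties. In these
terms, Part 2 says: \emph{if a short property holds for all sufficiently small
positive numbers, then we can compute a tiny constant at and below which it
holds.}

\section{Limits of fixed points can be rounded in \FIXP}\label{sec:round}

\begin{theorem}\label{thm:round}
Given a parametrized map $F:\R^m\times\R\to[0,1]^m$, a test circuit $T$ on
$\R^m$, and $N$ in unary, one can construct in polynomial time a circuit that
maps a box into itself and has $m$ designated coordinates, with the following
property. At every fixed point, the vector $y$ of designated coordinates
satisfies, for some $x^*\in\Lim(F)$,
\[
\|y-x^*\|<2^{-2^N}\qquad\text{and}\qquad \sig_T(y)=\sig_T(x^*).
\]
\end{theorem}

We need two lemmas. The first replaces $\Lim(F)$ by a finite subset. For a
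positive integer $D$, put
\[
p(t)=(t^D,t^{D^2},\dots,t^{D^m}),\qquad
X_t=\{x\in\R^m\mid x=F(x,t)+p(t)\},
\]
and let $L$ be the set of limits of sequences $x^k\in X_{t_k}$ with
$t_k\to0^+$. If $D=2^d$, then $p(t)$ is computed by $md$ squarings.

\begin{lemma}\label{lem:finite}
From $F$ one can compute in polynomial time an integer $d$, in unary, such that
for $D=2^d$ the set $L$ is a nonempty finite subset of $\Lim(F)$.
\end{lemma}

\begin{proof}
For $t\in\R$ and $p\in\R^m$ let $X(t,p)=\{x\mid x-F(x,t)=p\}$. This set is
compact, and it is nonempty by Brouwer's theorem on $p+[0,1]^m$. Hence
$L\neq\emptyset$. Define
\begin{align*}
S_1&=\{(t,p)\mid X(t,p)\text{ is infinite}\},\\
S_2&=\{(t,\eta)\mid\text{every $x$ with $\|x-F(x,t)\|\le\eta$ is within
distance $t$ of $X(t,0)$}\}.
\end{align*}
A compact set is infinite exactly when it has an accumulation point, so
membership in either set is a short property. By Proposition~\ref{prop:qe} we
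can compute $d$ such that both sets have quantifier-free descriptions by nonzero
polynomials of degree less than $D=2^d$.

\emph{$L$ is finite.} The map $(t,x)\mapsto(t,x-F(x,t))$ of $\R^{m+1}$ has
infinite fibres over $S_1$, so $\dim S_1\le m$ and $S_1$ has empty interior.
Near a point where no polynomial in the description of $S_1$ vanishes,
membership in $S_1$ is constant. So each point of $S_1$ is a zero of one of
these polynomials $Q$. The substitution $p=p(t)$ takes distinct monomials of $Q$
to distinct powers of $t$, by uniqueness of base-$D$ expansions. Thus
$Q(t,p(t))$ is a nonzero polynomial. It follows that $X_t$ is finite for all $t$
in some interval $(0,t_0)$. The semialgebraic set
$X=\{(t,x)\mid 0<t<t_0,\ x\in X_t\}$ therefore has dimension at most $1$. Since
$\{0\}\times L\subseteq\overline X\setminus X$, the set $L$ is finite.

\emph{$L\subseteq\Lim(F)$.} For each fixed $t>0$, compactness gives
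$(t,\eta)\in S_2$ for all sufficiently small $\eta>0$. Write a polynomial in the
description of $S_2$ as $\eta^e(Q_0(t)+\eta Q_1(t,\eta))$ with $Q_0\neq0$. For
small $t>0$, the value $|Q_0(t)|$ is at least a positive constant times
$t^{D-1}$, and $Q_1$ is bounded on $[0,1]^2$. So for small $t>0$ none of these
polynomials has a zero with $0<\eta\le t^D$. Membership in $S_2$ is then
constant on that segment, and so $(t,t^D)\in S_2$. As $\|p(t)\|=t^D$, every
point of $X_t$ is within distance $t$ of a fixed point of $F(\cdot,t)$. Letting
$t\to0$ finishes the proof.
\end{proof}

The second lemma says that, close to a zero of a nonnegative polynomial,
projected gradient descent has no spurious fixed points. Its proof is a variant
of Milnor's argument that the gradients of two nonnegative polynomials cannot
point in opposite directions near a common zero \cite[\S3]{Mil}.

\begin{lemma}\label{lem:local}
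Let $f$ be a real polynomial with $f\ge0$ on $\R^m$ and $f(x^*)=0$. For all
sufficiently small $r>0$ the following holds. If $\|x-x^*\|\le r/3$ and
\[
w=\clip\bigl(w-\nabla f(x+rw)\bigr),
\]
then $f(x+rw)=0$.
\end{lemma}

\begin{proof}
Consider the semialgebraic set
\[
S=\bigl\{y\ \big|\ f(y)>0,\ \
\langle y-x^*,\nabla f(y)\rangle\le-\tfrac12\|y-x^*\|\,\|\nabla f(y)\|_1\bigr\}.
\]
We claim that $x^*\notin\overline S$. Otherwise there is an analytic curve
$\zeta$ with $\zeta(0)=x^*$ and $\zeta(u)\in S$ for small $u>0$. As
$x^*\notin S$, we have $\zeta(u)=x^*+vu^k+O(u^{k+1})$ for some $v\ne0$ and
$k\ge1$. Thus
\[
\tfrac uk\,\zeta'(u)=(\zeta(u)-x^*)+E(u),\qquad E(u)=O(u^{k+1}),
\]
and $\|E(u)\|\le\frac12\|\zeta(u)-x^*\|$ for small $u>0$. Taking the inner
product with $\nabla f(\zeta(u))$ and using $\zeta(u)\in S$ gives
$\frac{d}{du}f(\zeta(u))\le0$. So $f(\zeta(u))\le f(x^*)=0$ for small $u>0$,
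contradicting $\zeta(u)\in S$.

Now take $r$ so small that $S$ has no point within distance $4r/3$ of $x^*$, and
let $y=x+rw$. Then $\|y-x^*\|\le4r/3$. The equation for $w$ forces $w_i=-1$ when
$\partial_if(y)>0$, and $w_i=1$ when $\partial_if(y)<0$. Hence
$\langle w,\nabla f(y)\rangle=-\|\nabla f(y)\|_1$, and
\[
\langle y-x^*,\nabla f(y)\rangle\le\bigl(-r+\tfrac r3\bigr)\|\nabla f(y)\|_1
\le-\tfrac12\|y-x^*\|\,\|\nabla f(y)\|_1 .
\]
Since $y\notin S$, we must have $f(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take $p(t)$, $X_t$ and $L$ from Lemma~\ref{lem:finite}. Membership in $L$ is a
short property: $x^*\in L$ if and only if for every $\eta>0$ there are
$t\in(0,\eta)$ and $x\in X_t$ with $\|x-x^*\|<\eta$. We choose three tiny
constants, in the order $\tau$, $r$, $t_*$. Each comes from one application of
Proposition~\ref{prop:qe}, and the formula used may mention the earlier
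constants. As there are only three applications, all sizes remain polynomial.

\emph{Step 1: reading the signature.} Consider this short property of $\tau$:
for all $x^*\in L$ and all $j$, the number $P_j(x^*,\sig_T(x^*))$ is either zero
or at least $3\tau$ in absolute value. It holds for all small $\tau>0$, because
$L$ is finite. Fix a tiny constant $\tau$ for which it holds. The function
\[
\sgn_\tau(z)=\cl{z/\tau-1}-\cl{-z/\tau-1}
\]
equals $0$ for $|z|\le\tau$ and equals $\sgn z$ for $|z|\ge2\tau$. Replacing each
$\sgn$ gate of $T$ by $\sgn_\tau$ gives an ordinary circuit. Let $\tilde s(x)$
list the outputs of the replaced gates. By induction on $j$ and continuity of
the $P_j$, each $x^*\in L$ has a neighborhood on which
$\tilde s(x)=\sig_T(x^*)$.

\emph{Step 2: the radius.} Define
\[
f(y,s)=\sum_j(1-s_j^2)\,P_j(y,s)^2 .
\]
This polynomial has a polynomial-size circuit. So does $\nabla_yf$, by
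differentiating gate by gate. Consider the following short property of $r$.
\begin{quote}
$(\ast)$ For all $x^*\in L$, all $x$ with $\|x-x^*\|\le r/3$, and all $w$ with\\
$w=\clip(w-\nabla_yf(x+rw,\tilde s(x)))$, we have
$\sig_T(x+rw)=\sig_T(x^*)$.
\end{quote}
We show that it holds for all small $r>0$. As $L$ is finite, we may consider one
$x^*\in L$. Let $s=\sig_T(x^*)$ and $y=x+rw$. For small $r$, Step 1 gives
$\tilde s(x)=s$. The polynomial $f(\cdot,s)$ is the sum of the squares of those
$P_j(\cdot,s)$ that vanish at $x^*$. By Lemma~\ref{lem:local}, for small $r$
they all vanish at $y$. By continuity, for small $r$ every other $P_j(\cdot,s)$
has the same sign at $y$ as at $x^*$. So $\sig_T(y)=s$ by \eqref{eq:sig}. Fix a
tiny constant $r\le\frac12\,2^{-2^N}$ for which $(\ast)$ holds.

\emph{Step 3: the parameter.} By compactness and the definition of $L$, for all
small $t>0$ every point of $X_t$ is within distance $r/3$ of $L$. This too is a
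short property. Fix a tiny constant $t_*$ for which it holds.

\emph{The circuit.} On the box $[0,2]^m\times[-1,1]^m\times[-1,3]^m$, use the map
\[
(x,w,y)\ \longmapsto\
\Bigl(F(x,t_*)+p(t_*),\ \
\clip\bigl(w-\nabla_yf(x+rw,\tilde s(x))\bigr),\ \ x+rw\Bigr).
\]
It sends the box into itself and has a polynomial-size circuit. At a fixed point
we have $x\in X_{t_*}$, so $\|x-x^*\|\le r/3$ for some
$x^*\in L\subseteq\Lim(F)$. By $(\ast)$, the vector $y=x+rw$ has the same
signature as $x^*$. Also $\|y-x^*\|\le4r/3<2^{-2^N}$.
\end{proof}

\begin{corollary}\label{cor:verify}
Let $\Pi\in\FIXPL$. Suppose that from an instance one can construct in
polynomial time a test circuit whose last $\sgn$ gate outputs $1$ exactly on the
solutions. Then $\Pi\in\FIXP$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:round} to the test circuit composed with the decoding.
The test accepts $x^*$, so it accepts $y$.
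\end{proof}

\section{Computing an exact (quasi-)proper equilibrium is in \FIXPL}
\label{sec:circuits}

\begin{theorem}\label{thm:circuits}
Given an EFGPR $\G$, one can construct in polynomial time parametrized maps
$F_\G$ and $H_\G$ whose coordinates include $(b,\mu)$, such that at every limit
point $(b^*,\mu^*,\dots)$ of either map, $(b^*,\mu^*)$ is an SE. Moreover:
\begin{enumerate}
\item For $F_\G$, the profile $b^*$ is a PropE.
\item For $H_\G$, the profile $b^*$ is both a QPropE and an NF-PropE.
\end{enumerate}
\end{theorem}

Circuits that serve to approximate such equilibria appear in
\cite{Ete,HL21,Zh}. We need division-free circuits that are valid for all small
$t$, so we give a complete construction. We specify a map by giving an
\emph{update} for each coordinate, and we analyze its fixed points for
$0<t\le1$. All their coordinates lie in $[0,1]$. Note that for $\alpha>0$,
\begin{equation}\label{eq:div}
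z=\cl{z+\beta-\alpha z}\quad\Longleftrightarrow\quad z=\cl{\beta/\alpha}.
\end{equation}

Suppose that a circuit computes \emph{costs} $C_q$, for $q$ in a finite set. For
$q\ne q'$ introduce a coordinate $h_{qq'}$ with update
$\cl{h_{qq'}+C_q-C_{q'}}$, which is the comparison device of \cite{FHHH}.
Define the \emph{weights}
\[
\omega_q=\prod_{q'\ne q}(1-h_{qq'}+t\,h_{qq'}).
\]

\begin{lemma}\label{lem:weights}
At a fixed point, all weights are positive, and $C_q>C_{q'}$ implies
$\omega_q\le t\,\omega_{q'}$.
\end{lemma}

\begin{proof}
Every factor lies in $[t,1]$. The factor of $\omega_q$ indexed by $q''$ equals
$t$ if $C_{q''}<C_q$, and equals $1$ if $C_{q''}>C_q$. Let $C_q>C_{q'}$. Then
$\omega_q$ has the factor $t$ at $q'$, and $\omega_{q'}$ has the factor $1$ at
$q$. For any other $q''$, either $C_{q''}<C_q$ and the factor of $\omega_q$ is
$t$, or $C_{q''}>C_{q'}$ and the factor of $\omega_{q'}$ is $1$. In both cases
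the first factor is at most the second.
\end{proof}

\noindent{\bf The map $F_\G$.}
At each information set $I$, owned by player $i$, form weights from the costs
$C_a=-U_i(b\mid a)$, $a\in\A_I$. For $a\in\A_I$ and $u\in I$ use the updates
\begin{equation}\label{eq:updates}
b_a\leftarrow\cl{\,b_a+\omega_a-b_a\textstyle\sum_{a'\in\A_I}\omega_{a'}\,},
\qquad
\mu_u\leftarrow\cl{\,\mu_u+\Prob_b(u)-\mu_u\Prob_b(I)\,}.
\end{equation}
By \eqref{eq:div} and Lemma~\ref{lem:weights}, at a fixed point $b$ is a
$t$-PropE and $\mu=\mu^b$.

\medskip
\noindent{\bf The map $H_\G$.}
We use the sequence form \cite{vS}. Fix a player $i$. Let $Q$ consist of her
actions and a symbol $\varnothing$, and let $d=|Q|$. For one of her information
sets $I$, let $\pi(I)\in Q$ be her last action before $I$, or $\varnothing$ if
there is none. This is well defined by perfect recall. Put $\pi(a)=\pi(I)$ for
$a\in\A_I$. Then $\pi$ is the parent map of a tree on $Q$, and we write
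$a\preceq q$ if the action $a$ is $q$ or an ancestor of $q$.

The \emph{plan} $x\in\R^Q$ of a strategy gives, for each $q$, the probability
that the strategy chooses all actions $a\preceq q$. Plans are linear in mixed
strategies and satisfy $\sum_{a\in\A_I}x(a)=x(\pi(I))$. Strategies with the same
plan are realization equivalent. Against $b$, a plan $x$ earns
$\sum_qx(q)g_q$. Here $g_q$ is the sum, over leaves $z$ at which $i$'s last
action is $q$, of $r_i(z)$ times the product of the probabilities of chance and
of the other players on the path to $z$. Define, from the bottom up,
\[
W_q=g_q+\sum_{I:\,\pi(I)=q}\ \max_{a\in\A_I}W_a,\qquad
\rho_a=\max_{a'\in\A_I}W_{a'}-W_a\quad(a\in\A_I),\qquad
C_q=\sum_{a\preceq q}\rho_a .
\]
The first recursion is the dynamic program of \cite{Ete} with its denominators
omitted. For fully mixed $b$ and $a\in\A_I$, the number $W_a$ is $K^a(b)$ times
a positive factor that depends only on $I$ and $b$. Substituting for $g_q$
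shows that the payoff of a plan $x$ against $b$ is
\begin{equation}\label{eq:regret}
\sum_qx(q)g_q=W_\varnothing-\sum_ax(a)\rho_a .
\end{equation}
For a pure strategy $s$ with plan $x^s$, call $R(s)=\sum_ax^s(a)\rho_a$ its
\emph{regret}. Since all $\rho_a\ge0$, we have $R(s)\ge C_q$ whenever
$x^s(q)=1$.

The map $H_\G$ has the following coordinates for each player. First come the
coordinates $h_{qq'}$ that produce weights $\omega_q$ from the costs $C_q$,
$q\in Q$. Next, for $a\in\A_I$, there is a coordinate
\[
\beta_a\leftarrow\cl{\,\beta_a-\rho_a+1-\textstyle\sum_{a'\in\A_I}\beta_{a'}\,}.
\]
At a fixed point the sum over $\A_I$ equals $1$. If it were smaller, an action
with $\rho_a=0$ would have its coordinate increased; if it were larger, a
positive coordinate would be decreased. So $\beta$ is a behavior strategy, and
$\beta_a>0$ only if $\rho_a=0$.

For $q\in Q$, consider the behavior strategy that plays the actions
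$a\preceq q$ with certainty and follows $\beta$ at all other information sets.
Let $y^q$ be its plan, whose entries are $0$ or monomials in $\beta$, and let
$\sigma^q$ be the corresponding mixed strategy. Every pure strategy in the
support of $\sigma^q$ has regret exactly $C_q$. Put
\[
Y=\sum_{q\in Q}\omega_qy^q,\qquad
b_a\leftarrow\cl{\,b_a+Y(a)-b_aY(\pi(a))\,},
\]
and update $\mu$ as in \eqref{eq:updates}. At a fixed point
$Y(q)\ge\omega_q>0$, so $b_a=Y(a)/Y(\pi(a))$. Thus $b$ is fully mixed, the plan
of $b_i$ is $Y/Y(\varnothing)$, and $\mu=\mu^b$.

The next lemma follows an idea of Zhang et al.\ \cite{Zh}: impose properness
only on sequences, then use affine dependencies to spread probability over all
pure strategies.

\begin{lemma}\label{lem:H}
There is a function $\epsilon(t)$, depending on $\G$ and tending to $0$ as
$t\to0^+$, such that for all small $t>0$, at each fixed point of
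$H_\G(\cdot,t)$, the profile $b$ is an $\epsilon(t)$-QPropE and is realization
equivalent to an $\epsilon(t)$-proper equilibrium of the normal form.
\end{lemma}

\begin{proof}
Fix a player. If $y^q(a)>0$, then some pure strategy $s$ of regret $C_q$ has
$x^s(a)=1$, so $C_q\ge C_a$. Let $a,a'\in\A_I$ with $K^a(b)<K^{a'}(b)$. Then
$C_a>C_{a'}$, and Lemma~\ref{lem:weights} gives
\[
Y(a)\le\sum_{q:\,C_q\ge C_a}\omega_q\le dt\,\omega_{a'}\le dt\,Y(a').
\]
Hence $b_a\le dt\,b_{a'}$, which proves the first assertion.

For the second, let $S$ be the player's set of pure strategies. For each
$s\in S$,
\begin{equation}\label{eq:affine}
x^s=y^\varnothing+\sum_{a:\,x^s(a)=1}\bigl(y^a-y^{\pi(a)}\bigr).
\end{equation}
To see this, start from $\beta$ and go through the information sets $I$ with
$x^s(\pi(I))=1$ from the top down, replacing $\beta$ at $I$ by the action $a$
that $s$ chooses there. At that moment the plan gives $\pi(I)$ probability $1$,
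and play below $I$ still follows $\beta$. So the replacement changes the plan by
$y^a-y^{\pi(a)}$. The final plan is $x^s$.

Put $\eta=t^{1/(|S|+1)}$, and for $s\in S$ put
\[
\ell(s)=|\{s'\in S\mid R(s')\le R(s)\}|,\qquad
\theta(s)=\min\{\omega_q\mid C_q\le R(s)\},\qquad
\nu(s)=\theta(s)\,\eta^{\ell(s)}.
\]
The minimum exists because $C_\varnothing=0$. With $\mathbf 1_s$ the point mass
at $s$, define a signed measure on $S$ by
\[
\lambda=\sum_q\omega_q\sigma^q+\sum_{s\in S}\nu(s)\Bigl(\mathbf 1_s
-\sigma^\varnothing-\sum_{a:\,x^s(a)=1}(\sigma^a-\sigma^{\pi(a)})\Bigr).
\]
By \eqref{eq:affine}, the plan of $\lambda$ is $Y$. Collect terms as
$\lambda=\sum_s\nu(s)\mathbf 1_s+\sum_q\omega'_q\sigma^q$. The strategy
$\sigma^q$ occurs in the bracket for $s$ only if $x^s(q)=1$. In that case its
coefficient is at most $d$ in absolute value, and $\nu(s)\le\eta\omega_q$ because
$C_q\le R(s)$. So $|\omega'_q-\omega_q|\le d|S|\eta\,\omega_q$. For small $t$ we
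get $0\le\omega'_q\le2\omega_q$, and hence $\lambda(s)\ge\nu(s)>0$ for all $s$.

Now let $R(s)>R(s')$. Then $\theta(s)\le\theta(s')$ and $\ell(s)>\ell(s')$, so
$\nu(s)\le\eta\,\nu(s')$. If $\sigma^q(s)>0$, then $C_q=R(s)>R(s')$, so
Lemma~\ref{lem:weights} gives $\omega_q\le t\,\theta(s')\le\eta\,\nu(s')$.
Therefore
\[
\lambda(s)\le(1+2d)\,\eta\,\nu(s')\le(1+2d)\,\eta\,\lambda(s').
\]
The mixed strategy $\lambda/Y(\varnothing)$ is fully mixed and realization
equivalent to $b_i$. Making this replacement for every player leaves the payoff
of each pure strategy unchanged. By \eqref{eq:regret}, the resulting profile is
$\epsilon(t)$-proper, where $\epsilon(t)$ is the largest value of $(1+2d)\eta$
over the players. This number is also at least each player's $dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Both maps have polynomial-size circuits; the measure $\lambda$ occurs only in
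the analysis. A limit point is a limit of fixed points with $t_k\to0^+$. Part 1
follows from the description of the fixed points of $F_\G$. Part 2 follows from
Lemma~\ref{lem:H}, after passing to a subsequence on which the mixed profiles
converge, since plans are continuous. In both cases $(b^*,\mu^*)$ is an SE by
Proposition~\ref{prop:se}, Part 1.
\end{proof}

\section{Computing an exact SE is \FIXP-complete}\label{sec:se}

\begin{theorem}\label{thm:se}
Given an EFGPR $\G$, and $N$ in unary, each of the following problems is
\FIXP-complete. Hardness holds already for three players.
\begin{enumerate}
\item Compute an exact SE $(b,\mu)$ of $\G$.
\item Compute an exact SE $(b,\mu)$ for which there is an SE $(b^*,\mu^*)$ with
the same support, such that $\|(b,\mu)-(b^*,\mu^*)\|<2^{-2^N}$ and $b^*$ is a
PropE.
\item The same as in Part 2, except that $b^*$ is to be both a QPropE and an
NF-PropE, and no strategy $b_i$ may be weakly dominated.
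\end{enumerate}
\end{theorem}

In view of Theorems~\ref{thm:round} and~\ref{thm:circuits}, what we need is a
test circuit that recognizes sequential equilibria. The difficulty is
consistency. No single short list of equations is evident, so the test selects
its equations after it has seen the support.

\begin{lemma}\label{lem:test}
Given $\G$, one can construct in polynomial time a test circuit $T_\G$ with the
following property. If $(b^*,\mu^*)$ is an SE and the real vector $(b,\mu)$ has
the same signature, then $(b,\mu)$ is an SE with the same support.
\end{lemma}

\begin{proof}
The circuit has two stages. The first stage takes the signs of
\[
b_a,\qquad \mu_u,\qquad \sum_{a\in\A_I}b_a-1,\qquad \sum_{u\in I}\mu_u-1,\qquad
V_a(b,\mu)-V_{a'}(b,\mu),
\]
for all $I$, all $u\in I$ and all $a,a'\in\A_I$.

For the second stage, let $J$ consist of all actions $a$ and all ordered pairs
$(u,v)$ of nodes in a common information set. Attach to each $j\in J$ a vector
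$n_j\in\Z^\A$ and a formal quotient $\xi_j=A_j/B_j$:
\[
n_a=\text{the $a$th unit vector},\quad \xi_a=\frac{b_a}{1};\qquad\qquad
n_{(u,v)}=e_u-e_v,\quad \xi_{(u,v)}=\frac{\mu_u\gamma_v}{\mu_v\gamma_u}.
\]
Let $J^+$ consist of the actions with $b_a>0$ and the pairs with
$\mu_u,\mu_v>0$. This set is determined by the signs from the first stage.
Gaussian elimination finds, in polynomial time, integer vectors of polynomial
bit length that span
\[
\mathcal K=\Bigl\{\kappa\in\R^J\ \Big|\ \kappa_j=0\text{ for }j\notin J^+,\ \
\sum_j\kappa_jn_j=0\Bigr\}.
\]
The test circuit simulates a Boolean circuit for this computation, padding the
list to length $|J|$ with zero vectors. For each listed vector $\kappa$, with
positive and negative parts $\kappa^+$ and $\kappa^-$, it takes the sign of
\begin{equation}\label{eq:binom}
\prod_jA_j^{\kappa_j^+}B_j^{\kappa_j^-}-\prod_jA_j^{\kappa_j^-}B_j^{\kappa_j^+}.
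\end{equation}
This takes polynomial size, because a power $z^k$ whose exponent has bits $k_l$
equals $\prod_l(1-k_l+k_lz^{2^l})$. The expression \eqref{eq:binom} vanishes
exactly when $\sum_{j\in J^+}\kappa_j\log\xi_j=0$.

Now let $(b,\mu)$ have the same signature as an SE $(b^*,\mu^*)$. By the first
stage, $(b,\mu)$ is an assessment with the same support, and it satisfies the
inequalities in Proposition~\ref{prop:se}, Part 2. It remains to prove that it
is consistent.

Choose fully mixed $b^k$ with $(b^k,\mu^{b^k})\to(b^*,\mu^*)$, and write
$\xi_j^*$ for the value of $\xi_j$ at $(b^*,\mu^*)$. For $j\in J^+$ we have
\[
\log\xi_j^*=\lim_{k\to\infty}\langle n_j,\log b^k\rangle .
\]
So all the expressions \eqref{eq:binom} vanish at $(b^*,\mu^*)$, and hence at
$(b,\mu)$. Thus $(\log\xi_j-\log\xi_j^*)_{j\in J^+}$ is orthogonal to
$\mathcal K$. By linear algebra there is $\theta\in\R^\A$ with
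$\log\xi_j-\log\xi_j^*=\langle n_j,\theta\rangle$ for all $j\in J^+$.
Consequently,
\begin{equation}\label{eq:scale}
b_a=\exp(\theta_a)\,b_a^*,\qquad
\frac{\mu_u}{\mu_v}=\exp\langle e_u-e_v,\theta\rangle\,\frac{\mu_u^*}{\mu_v^*}
\end{equation}
for all actions $a$, and for all $u,v$ in a common information set with
$\mu_v^*>0$. (If $b_a^*=0$ or $\mu_u^*=0$, both sides of the relevant equation
are zero.)

Define fully mixed profiles $\hat b^k$ by
\[
\hat b^k_a=\frac{\exp(\theta_a)\,b^k_a}{Z^k_I},\qquad
Z^k_I=\sum_{a'\in\A_I}\exp(\theta_{a'})\,b^k_{a'}\qquad(a\in\A_I).
\]
By \eqref{eq:scale}, $Z^k_I\to\sum_{a\in\A_I}b_a=1$ and $\hat b^k\to b$. In each
information set pick a node $v$ with $\mu_v^*>0$. For every node $u$ of that
set,
\[
\frac{\Prob_{\hat b^k}(u)}{\Prob_{\hat b^k}(v)}
=(1+o(1))\exp\langle e_u-e_v,\theta\rangle\,
\frac{\Prob_{b^k}(u)}{\Prob_{b^k}(v)}\ \longrightarrow\ \frac{\mu_u}{\mu_v}.
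\]
Normalizing gives $\mu^{\hat b^k}\to\mu$. So $(b,\mu)$ is consistent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
In an NFG, the behavior profile of an SE is a Nash equilibrium. So all three
problems are \FIXP-hard for three players, by \cite{EY}.

For membership, apply Theorem~\ref{thm:round} to $F_\G$ (for Parts 1 and 2) or
to $H_\G$ (for Part 3), with the test $T_\G$ acting on the coordinates
$(b,\mu)$. Every fixed point of the resulting circuit contains a vector
$(b,\mu)$ that is $2^{-2^N}$-close to, and has the same signature as, the part
$(b^*,\mu^*)$ of some limit point. By Theorem~\ref{thm:circuits}, $(b^*,\mu^*)$
is an SE of the required kind. By Lemma~\ref{lem:test}, $(b,\mu)$ is an SE with
the same support.

It remains to rule out domination in Part 3. The profile $b^*$ is a limit of
$\epsilon_k$-QPEs $b^k$ with $\epsilon_k\to0$. Fix $k$ so large that
$b^k_a>\epsilon_k$ for every action $a$ in the support of $b^*$. Every such
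action has $\rho_a=0$ against $b^k$. Since $b$ has the same support,
\eqref{eq:regret} shows that each $b_i$ is a best response to $b^k$, and so to
the fully mixed profile $\sigma[b^k]$. A strategy that weakly dominated $b_i$
would do strictly better against that profile.
\end{proof}

Applied to NFGs, Part 3 gives the following.

\begin{corollary}
Computing an exact Nash equilibrium in undominated strategies is
\FIXP-complete for NFGs with three or more players.
\end{corollary}

For each fixed game tree and information structure, the SE profiles coincide
with the PEs and the QPEs for all payoffs outside a lower-dimensional
semialgebraic set \cite{BZ,PS}. For such generic payoffs, the circuit of
Theorem~\ref{thm:se} therefore computes an exact PE and QPE as well.

\section{Computing an exact PE or QPE is \FIXPL-complete}\label{sec:pe}

Corollary~\ref{cor:verify} cannot be expected to apply directly to PE, since
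recognizing a PE is NP-hard \cite{HMS}. We now show that PE captures the full
difficulty of taking limits.

\begin{theorem}\label{thm:pe}
For each of the notions PE, QPE, NF-PE, PropE, QPropE and NF-PropE, computing an
exact equilibrium of a given EFGPR is \FIXPL-complete. Hardness holds already
for 3-player NFGs.
\end{theorem}

Fix a parametrized map $F$. We first turn it into a system of sign conditions,
and then enforce those conditions in a game.

Eliminate $\min$ gates using $\max$ and subtraction, and count inputs and
constants as gates. Write $g(x,t)$ for the value of gate $g$, and $o_i$ for the
$i$th output gate. Each gate at most squares a bound $\ge2$ on the preceding
values. So we can compute $M$ in unary with $|g(x,t)|\le2^{2^M}$ for all $g$ and
all $(x,t)\in[-3,3]^m\times[0,1]$.

The \emph{primary variables} are $x_1,\dots,x_m$, the variables
$s_0,\dots,s_M$, and a variable $v_g$ for each gate $g$. We write $s$ for $s_M$.
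Each primary variable $v$ has a \emph{twin} $v'$. To every variable we assign a
\emph{defect}, as follows.
\[
\begin{array}{l|l}
\text{variable}&\text{defect}\\ \hline
\text{a twin } v' & v/3-v'\\
s_0 & 1/2-s_0\\
s_{l+1} & 3s_ls_l'-s_{l+1}\\
v_g,\ g\text{ the input }x_i & 3x_is'-v_g\\
v_g,\ g\text{ the input }t & 3ts'-v_g\\
v_g,\ g\text{ a constant }c & cs-v_g\\
v_g,\ g=g_1\pm g_2 & v_{g_1}\pm v_{g_2}-v_g\\
v_g,\ g=g_1*g_2 & 3v_{g_1}v_{g_2}'-3v_gs'\\
v_g,\ g=\max(g_1,g_2) & \max(v_{g_1}-v_g,\ v_{g_2}-v_g)\\
x_i & v_{o_i}-3x_is'
\end{array}
\]
The defect of any variable $v$ has the form
$\psi_v=\max(\psi_{v,1},\psi_{v,2})$, possibly with $\psi_{v,1}=\psi_{v,2}$. Each
$\psi_{v,j}$ is affine in the primary variables and $t$ when the twins are
fixed, and affine in the twins when the rest is fixed.

\begin{lemma}\label{lem:defect}
Let $t\in[0,1]$, and let all variables take values in $[-3,3]$. Suppose that for
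every variable $v$,
\begin{equation}\label{eq:push}
\psi_v>0\ \Longrightarrow\ v>1,\qquad\qquad \psi_v<0\ \Longrightarrow\ v<-1 .
\end{equation}
Then $x=F(x,t)$.
\end{lemma}

\begin{proof}
If $\psi_v=\alpha(z-v)$ with $\alpha>0$ and $|z|\le1$, then \eqref{eq:push}
excludes both $v<z$ and $v>z$, so $v=z$. We apply this repeatedly. First,
$v'=v/3$ for every twin. Next, $s_l=2^{-2^l}$ by induction on $l$. In
particular $s>0$ and $|s\,g(x,t)|\le1$ for all gates. Then $v_g=s\,g(x,t)$ by
induction over the gates, with $\alpha=s$ for product gates and $\alpha=1$ for
the others. Finally, the defect of $x_i$ is $s(F_i(x,t)-x_i)$, and
$F_i(x,t)\in[0,1]$.
\end{proof}

\noindent{\bf The game $\Gamma_F$.}
Let $K$ be the number of variables, twins included. Player 1 \emph{owns} the
primary variables and player 2 owns the twins. Each of the three players has a
\emph{block} of strategies for every variable $v$. For players 1 and 2 the block
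is $\{(v,+),(v,-)\}$, and for player 3 it is $\{(v,0),(v,1),(v,2)\}$. Player 1
has one further strategy $\bot$, in no block. A mixed profile $\sigma$
determines the values
\begin{equation}\label{eq:val}
v=4K\,\sigma_{\mathrm{owner}(v)}(v,+)-2,\qquad t=\sigma_1(\bot).
\end{equation}

Strategy $\bot$ always pays player 1 the amount $-1$. Every other payoff is the
sum of a minor and a major part. The \emph{minor payoffs} are zero except in the
following cases.
\begin{itemize}
\item The owner of $v$ receives $1$ if she plays $(v,+)$ and player 3 plays
$(v,1)$ or $(v,2)$. She also receives $1$ if she plays $(v,-)$ and player 3
plays $(v,0)$.
\item Player 3, playing $(v,j)$ with $j\in\{1,2\}$, receives $\psi_{v,j}$
evaluated at the values \eqref{eq:val} given by the pure strategies of players 1
and 2. As $\psi_{v,j}$ is affine in each of $\sigma_1$ and $\sigma_2$, the
expectation of this payoff is $\psi_{v,j}$ evaluated at the values given by
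$\sigma$.
\end{itemize}
Let $\Lambda\ge1$ bound the absolute values of the minor payoffs, and put
$B=32K\Lambda$. The \emph{major payoffs} are these. Player 1 receives $B$ if she
plays in the same block as player 2. Player 2 receives $B$ if she plays in the
same block as player 3. Player 3 receives $-B$ if she plays in the same block as
player 1. The game can be written down in polynomial time, and $\bot$ is
strictly dominated.

\begin{lemma}\label{lem:hard}
If $\sigma^*$ is a PE of $\Gamma_F$, then
$\bigl(4K\sigma_1^*(x_i,+)-2\bigr)_{i=1}^m\in\Lim(F)$.
\end{lemma}

\begin{proof}
Put $\kappa=2\Lambda/B=1/(16K)$.

\begin{claim}\label{cl:blocks}
In every Nash equilibrium, each player gives each block probability within
$\kappa$ of $1/K$.
\end{claim}

Let $p_v,q_v,r_v$ be the block probabilities of players 1, 2, 3. Each of the
three vectors sums to $1$, since $\bot$ is not played. The best response
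conditions give
\[
p_v>0\Rightarrow q_v\ge\max q-\kappa,\qquad
q_v>0\Rightarrow r_v\ge\max r-\kappa,\qquad
r_v>0\Rightarrow p_v\le\min p+\kappa .
\]
Choose $v$ that maximizes $p_v$. Then $q_v\ge1/K-\kappa>0$, so
$r_v\ge1/K-\kappa>0$, so $\max p\le\min p+\kappa$. Thus all $p_v$ are within
$\kappa$ of $1/K$, and are positive. The first implication now gives the same
conclusion for $q$, and then the second gives it for $r$. This proves
Claim~\ref{cl:blocks}.

\begin{claim}\label{cl:push}
Let $\sigma$ be an $\epsilon$-PE with $\epsilon<1/(8K)$, in which all block
probabilities lie in $[7/(8K),\,9/(8K)]$. Then the values \eqref{eq:val} lie in
$[-3,3]$ and satisfy \eqref{eq:push}.
\end{claim}

The values lie in $[-2,5/2]$. Strategies in the same block have the same major
payoff, so only minor payoffs matter when we compare them.

If $\psi_v>0$, then $(v,0)$ is not a best response for player 3. So
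$\sigma_3(v,0)\le\epsilon<\sigma_3(v,1)+\sigma_3(v,2)$. Then $(v,-)$ is not a
best response for the owner of $v$. She therefore plays $(v,+)$ with probability
greater than $6/(8K)$, and $v>1$.

If $\psi_v<0$, then neither $(v,1)$ nor $(v,2)$ is a best response. So
$\sigma_3(v,1)+\sigma_3(v,2)\le2\epsilon<\sigma_3(v,0)$. Then the owner plays
$(v,+)$ with probability at most $\epsilon$, and $v<-1$. This proves
Claim~\ref{cl:push}.

Now let $\sigma^k\to\sigma^*$ be $\epsilon_k$-PEs with $\epsilon_k\to0$. A PE is
a Nash equilibrium, so by Claim~\ref{cl:blocks} the hypotheses of
Claim~\ref{cl:push} hold for all large $k$. By Lemma~\ref{lem:defect}, the
values given by $\sigma^k$ satisfy $x^k=F(x^k,t_k)$. Moreover
$0<t_k\le\epsilon_k$, because $\sigma^k$ is fully mixed and $\bot$ is strictly
dominated. Hence $\lim_kx^k\in\Lim(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pe}]
Membership follows from Theorem~\ref{thm:circuits} and the refinement relations
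in Section~\ref{sec:def}. In an NFG, an equilibrium of any of the six kinds is a
PE. The map in Lemma~\ref{lem:hard} is a decoding, so that lemma gives hardness.
\end{proof}

Every PE is a Nash equilibrium, so Theorem~\ref{thm:pe} and \cite{EY} give
$\FIXP\subseteq\FIXPL$. We obtain the following.

\begin{corollary}\label{cor:equiv}
The following are equivalent: (a) exact PE for 3-player NFGs is in \FIXP;
(b) all six problems of Theorem~\ref{thm:pe} are in \FIXP\ for $n$-player
EFGPRs; (c) $\FIXPL=\FIXP$.
\end{corollary}

\section{Conclusions}

Exact sequential equilibrium for $n$-player EFGPRs has the same complexity as
exact Nash equilibrium for 3-player NFGs. The exact perfect and proper
refinements also share one complexity, that of taking a limit of fixed points.
Theorem~\ref{thm:round} shows that the difference between the two classes is
invisible to approximation, and to any polynomial-size algebraic test fixed in
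advance. Two questions remain.

\begin{enumerate}
\item Is $\FIXPL=\FIXP$? Here is a special case with no game in it. Let $f$ and
$g\ne0$ be univariate polynomials given by $\{+,-,*\}$-circuits. By
\eqref{eq:div}, the map
\[
F(x,t)=\cl{\,x+f(t)g(t)-x\,g(t)^2\,}
\]
has the single limit point $\lim_{t\to0^+}\cl{f(t)/g(t)}$. By
Corollary~\ref{cor:equiv}, placing exact PE in \FIXP\ would give a
polynomial-size algebraic system that defines this number, even when $f$ and $g$
vanish at $0$ to exponentially high order. This resembles the problem of
removing limits from approximate algebraic computations \cite{Bur}. We have
neither a construction nor an impossibility proof.

\item Our circuit for SE contains doubly exponentially small constants that
depend on the bit length of the payoffs. Is there a polynomial-size circuit that
takes real payoffs as inputs and whose fixed points always yield exact
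sequential equilibria?
\end{enumerate}

\end{document}
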